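\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}

\begin{document}

\title[A short proof of estimates for fundamental solutions]
{A short proof of the estimates for fundamental solutions of parabolic
equations in non-divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fundamental solution; Non-divergence form; Dini mean oscillation;
Gaussian estimate}

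\begin{abstract}
We give a short proof of the theorem of Dong, Kim, and Lee on the existence,
uniqueness, regularity, and pointwise bounds of the fundamental solution of a
non-divergence form parabolic operator whose coefficients have Dini mean
oscillation in the spatial variables. One weighted inequality for an explicit
Gaussian kernel yields Gaussian upper bounds for the fundamental solution and
its Hessian, as well as their continuity. From the theory of parabolic
equations, the proof uses only classical facts about smooth coefficients.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let
\[
Pu=\partial_t u-a^{ij}(t,x)D_{ij}u=\partial_t u-\bA:D^2u,
\qquad P^*v=-\partial_t v-D_{ij}(a^{ij}v)
\]
be a parabolic operator in $\bR^{d+1}$ and its formal adjoint, with repeated
indices summed. The matrix $\bA=(a^{ij})$ is measurable and symmetric, and
for some constants $0<\lambda\le\Lambda$,
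\begin{equation}\label{ell}
\lambda \mathbf I\le \bA\le\Lambda \mathbf I\quad\text{in }\bR^{d+1}.
\end{equation}

Points are written $X=(t,x)$, $Y=(s,y)$, $Z=(\tau,z)$. We put
$\abs{X}=\max(\abs x,\sqrt{\abs t})$ and $Q_r(Y)=\{X:\abs{X-Y}<r\}$.
A \emph{strip} is a set $(t_0,t_1)\times\bR^d$ with $t_0,t_1$ finite, and
$W^{1,2}_p$ is the space of $u$ with $u,Du,D^2u,\partial_tu\in L_p$. Set
\[
\bar\bA_{x,r}(\tau)=\fint_{B_r(x)}\bA(\tau,z)\,dz,\qquad
\omega(r)=\sup_{X}\fint_{t-r^2}^{t}\fint_{B_r(x)}
\abs{\bA(\tau,z)-\bar\bA_{x,r}(\tau)}\,dz\,d\tau.
\]
We write $\bA\in\mathsf{DMO_x}$ (Dini mean oscillation in $x$) if
$\int_0^1\omega(r)\,dr/r<\infty$, and $\bA\in\mathsf{VMO_x}$ if
$\omega(r)\to0$ as $r\to0$. The following definition fixes the classes in
which uniqueness is asserted.

\begin{definition}\label{def}
(i) $\Gamma$ is a \emph{fundamental solution for $P$} if, for every $Y$, the
function $u=\Gamma(\cdot,Y)$ vanishes for $t<s$, belongs to
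$W^{1,2}_p(S\setminus\overline Q_r(Y))$ for all strips $S$, all $r>0$, and all
$p\in(1,\infty)$, solves $Pu=0$ a.e., and satisfies
\[
\lim_{t\downarrow s}\int_{\bR^d}u(t,x)\varphi(t,x)\,dx=\varphi(Y)
\quad\text{for all bounded continuous }\varphi.
\]
(ii) $\Gamma^*$ is a \emph{fundamental solution for $P^*$} if, for every $X$,
the function $v=\Gamma^*(\cdot,X)$ vanishes for $s>t$, belongs to $L_q(S)$ for
some $q\in(1,\frac{d+2}d)$ and all strips $S$, and satisfies
\begin{equation}\label{adj}
\int_{\bR^{d+1}}v\,P\varphi=\varphi(X)
\quad\text{for all }\varphi\in C_c^\infty(\bR^{d+1}).
\end{equation}
\end{definition}

Here is the main theorem.

\begin{theorem}\label{thm1}
Let $\bA\in\mathsf{DMO_x}$ satisfy \eqref{ell}. Then $P$ and $P^*$ have unique
fundamental solutions $\Gamma$ and $\Gamma^*$, and
$\Gamma(X,Y)=\Gamma^*(Y,X)$. Moreover:
\begin{enumerate}[\upshape(a)]
\item $\Gamma$ is continuous on $\{X\ne Y\}$ and vanishes for $t<s$.
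\item $D_x\Gamma(\cdot,Y)$ and $D_x^2\Gamma(\cdot,Y)$ are continuous in
$\bR^{d+1}\setminus\{Y\}$, and so is $\partial_t\Gamma(\cdot,Y)$ if $\bA$ is
continuous.
\item For each $T>0$ there is $C=C(d,\lambda,\Lambda,\omega,T)$ such that, for
$0<t-s\le T$,
\begin{multline}\label{gauss}
\abs{\Gamma}+(t-s)^{1/2}\abs{D_x\Gamma}
+(t-s)\bigl(\abs{D_x^2\Gamma}+\abs{\partial_t\Gamma}\bigr)\\
\le \frac{C}{(t-s)^{d/2}}
\exp\Bigl\{-\frac{\abs{x-y}^2}{32\Lambda(t-s)}\Bigr\}.
\end{multline}
\end{enumerate}
In particular, for each $R_0>0$ there is
$C_0=C_0(d,\lambda,\Lambda,\omega,R_0)$ such that
\begin{equation}\label{point}
\abs{\Gamma(X,Y)}\le C_0\abs{X-Y}^{-d}\quad\text{if }\;0<\abs{X-Y}<R_0.
\end{equation}
\end{theorem}

Theorem~\ref{thm1} contains Theorem~1.1 and Remark~1.2 of Dong, Kim, and Lee
\cite{DKL22}. It also contains their Gaussian estimate for coefficients that
are Dini continuous in $x$ \cite[Theorem~1.4]{DKL22}, and their sub-Gaussian
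estimate \cite[Theorem~1.3]{DKL22} when $\bA\in\mathsf{DMO_x}$. The latter is
stated there for $\bA\in\mathsf{VMO_x}$, with \eqref{point} as a hypothesis.
The next theorem covers that case and is not needed for Theorem~\ref{thm1}.

\begin{theorem}\label{thm2}
Let $\bA\in\mathsf{VMO_x}$ satisfy \eqref{ell}, and let $\Gamma$ be a
fundamental solution for $P$ satisfying \eqref{point} for some $C_0$ and
$R_0$. For each $T>0$ there are $C,\beta>0$, depending only on
$d,\lambda,\Lambda,\omega,C_0,R_0,T$, such that
\[
\abs{\Gamma(X,Y)}\le C(t-s)^{-d/2}e^{-\beta\abs{x-y}^2/(t-s)}
\quad\text{for }\;0<t-s\le T.
\]
Hence, for each $\delta\in(0,1)$, the exponential may be replaced by
$\exp\{-(\abs{x-y}/\sqrt{t-s})^{2-\delta}\}$, with $C$ depending also on
$\delta$.
\end{theorem}

We comment on earlier work. For H\"older continuous coefficients, the
fundamental solution is obtained by Levi's parametrix method
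\cite{Levi,Friedman,Eidelman}. For $\bA\in\mathsf{DMO_x}$, two-sided Gaussian
bounds for scalar equations are due to Dong, Escauriaza, and Kim
\cite[Remark~5.12]{DEK21}. Kim, Lee, and Sakellaris \cite{KLS26} rederived the
upper bound from the maximum principle and the local boundedness of adjoint
solutions. The argument of \cite{DKL22} applies also to systems. It constructs
$\Gamma^*$ and $\Gamma$ separately, using $W^{1,2}_p$ theory and the interior
estimates of \cite[Theorems~3.2 and~3.3]{DEK21}, which in turn rest on weak
type-$(1,1)$ bounds and a Campanato iteration. Recently Dong, Kim, and Lee
\cite[Proposition~4.2]{DKL26} deduced the Gaussian upper bound from the
exponential decay in \cite{DKL22} and the semigroup property. So the Gaussian
bounds for $\Gamma$ stated above are known, and our contribution is the proof.
All of these treatments of $\mathsf{DMO_x}$ coefficients depend on the
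regularity theory of \cite{DEK21}. Our proof of Theorem~\ref{thm1} uses neither
that theory nor $W^{1,2}_p$ estimates, and it does not use the sign of
$\Gamma$.

The method is as follows. We freeze $\bA$ at its averages over balls that shrink
toward the pole. This choice, in dyadic form, and an $L_1$ bound for the
resulting error appear in \cite[Lemma~3.3]{DKL26}, where they give a lower
bound for the already constructed $\Gamma$. Our Lemma~\ref{lem1} is a version
of that $L_1$ bound. The step we add is Lemma~\ref{lem2}: convolution with the
error multiplies a Gaussian by a small constant. The error term in Duhamel's
formula can therefore be absorbed. Freezing at $Y$ bounds $\Gamma(X,Y)$,
freezing at $X$ bounds $D_x^2\Gamma(X,Y)$, and the same two formulas give
continuity. Mollifying the coefficients and estimating through forward and
backward Duhamel formulas is a familiar scheme for H\"older coefficients; see,
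e.g., \cite{MPZ21}. Theorem~\ref{thm2} is proved with the exponential weights
of Davies \cite{Davies}.

Section~\ref{sec2} contains the estimates for the frozen kernel.
Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{sec3}
and~\ref{sec4}.

\section{Preliminaries}\label{sec2}

In this section $\bA\in\mathsf{DMO_x}$ satisfies \eqref{ell}, and
$C=C(d,\lambda,\Lambda)$. Matrices carry the Frobenius norm. Put
\[
\kappa=\frac1{16\Lambda},\qquad
g_a(t,x)=\abs t^{-d/2}e^{-a\abs x^2/\abs t},\qquad g=g_\kappa.
\]
For $s<\tau<t$ we have
\begin{gather}
\int_{\bR^d}g(X-Z)\,g(Z-Y)\,dz=(\pi/\kappa)^{d/2}g(X-Y),\label{G1}\\
g(X-Z)\,g_{2\kappa}(Z-Y)\le
\Bigl(\frac{t-s}{t-\tau}\Bigr)^{d/2}g(X-Y)\,g(Z-Y).\label{G2}
\end{gather}
The second follows from
$\frac{\abs{x-y}^2}{t-s}\le\frac{\abs{x-z}^2}{t-\tau}
+\frac{\abs{z-y}^2}{\tau-s}$.

For a point $Y$ and a time $\tau\ne s$, define the frozen coefficients
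\[
\bA_Y(\tau)=\bar\bA_{y,\sqrt{\abs{\tau-s}}}(\tau).
\]
Let $\Sigma_Y(\tau)$ be the integral of $\bA_Y$ over the interval with
endpoints $s$ and $\tau$, and set
\[
\Phi_Y(Z)=\det\bigl(4\pi\Sigma_Y(\tau)\bigr)^{-1/2}
\exp\bigl\{-\tfrac14\Sigma_Y(\tau)^{-1}(z-y)\cdot(z-y)\bigr\}.
\]
For $\tau>s$ this is the fundamental solution of
$\partial_\tau-\bA_Y(\tau):D^2$ with pole $Y$. For $\tau<s$ it is the
fundamental solution of the adjoint operator. Since
$\lambda\mathbf I\le\Sigma_Y(\tau)/\abs{\tau-s}\le\Lambda\mathbf I$,
\begin{equation}\label{phi}
\int_{\bR^d}\Phi_Y(Z)\,dz=1,\qquad
\abs{\Phi_Y(Z)}+\abs{\tau-s}\,\abs{D_z^2\Phi_Y(Z)}\le Cg_{2\kappa}(Z-Y).
\end{equation}
Finally, let
\[
\tilde\omega(r)=\int_0^\infty\min\Bigl(1,\frac r\rho\Bigr)\,
\omega(\rho)\,\frac{d\rho}{\rho}.
\]
As $\omega$ is bounded and satisfies the Dini condition, $\tilde\omega(r)\to0$
as $r\to0$ by dominated convergence.

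\begin{lemma}\label{lem1}
For all $Y$ and $r>0$,
\[
\int_s^{s+r^2}\!\!\int_{\bR^d}\abs{\bA(Z)-\bA_Y(\tau)}\,
\frac{g(Z-Y)}{\tau-s}\,dz\,d\tau\le C\tilde\omega(r).
\]
\end{lemma}

\begin{proof}
Take $Y=0$ and put
$m(\tau,\rho)=\int_{B_\rho}\abs{\bA(\tau,z)-\bar\bA_{0,\rho}(\tau)}\,dz$, so
that
\begin{equation}\label{m}
\int_0^{\rho^2}m(\tau,\rho)\,d\tau\le C\rho^{d+2}\omega(\rho).
\end{equation}
If $\rho\ge\sqrt\tau$, then
$\abs{\bA_Y(\tau)-\bar\bA_{0,\rho}(\tau)}\le m(\tau,\rho)/\abs{B_{\sqrt\tau}}$,
and hence
\[
\int_{B_\rho}\abs{\bA-\bA_Y}\,dz\le2(\rho/\sqrt\tau)^d\,m(\tau,\rho).
\]
Also,
\[
e^{-\kappa\abs z^2/\tau}\le C\min\Bigl(1,\frac{\sqrt\tau}{\abs z}\Bigr)^{2d+3}
\le C\int_{\sqrt\tau}^\infty\mathbf 1_{B_\rho}(z)
\Bigl(\frac{\sqrt\tau}\rho\Bigr)^{2d+3}\frac{d\rho}\rho.
\]
Together these give
\[
\int_{\bR^d}\abs{\bA-\bA_Y}\,\frac{g(Z)}\tau\,dz
\le C\int_{\sqrt\tau}^\infty\frac{\sqrt\tau}\rho\,
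\frac{m(\tau,\rho)}{\rho^{d+2}}\,\frac{d\rho}\rho.
\]
Integrate over $0<\tau<r^2$, exchange the order of integration, and use
$\sqrt\tau/\rho\le\min(1,r/\rho)$ and \eqref{m}.
\end{proof}

\begin{lemma}\label{lem2}
There is a nondecreasing function $\eta$, depending only on
$d,\lambda,\Lambda,\tilde\omega$, with $\eta(h)\to0$ as $h\to0$, and with the
following property. Let $t\ne s$ and $h>0$, and let $J$ be the set of $\tau$
between $s$ and $t$ with $\abs{\tau-s}<h$. Then
\[
\int_J\int_{\bR^d}g(X-Z)\,\abs{\bA(Z)-\bA_Y(\tau)}\,
\abs{D_z^2\Phi_Y(Z)}\,dz\,d\tau\le\eta(h)\,g(X-Y).
\]
\end{lemma}

\begin{proof}
Time reversal does not change $\omega$, so we may assume $t>s$. Let
$0<\theta<\frac12$. By \eqref{phi}, \eqref{G2}, and Lemma~\ref{lem1}, the times
$\tau\in J$ with $t-\tau\ge\theta(t-s)$ contribute at most
\[
C\theta^{-d/2}\tilde\omega(\sqrt h)\,g(X-Y).
\]
The remaining times lie in an interval of length $\theta(t-s)$ on which
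$\tau-s\ge(t-s)/2$. There the integrand is at most
$C(t-s)^{-1}g(X-Z)g(Z-Y)$, so by \eqref{G1} they contribute at most
$C\theta\,g(X-Y)$. Thus we can take
\[
\eta(h)=C\inf_{0<\theta<1/2}
\bigl(\theta^{-d/2}\tilde\omega(\sqrt h)+\theta\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem3}
Fix $\sigma\in\bR$. The maps $Y\mapsto\Phi_Y(\sigma,\cdot)$ and
$Y\mapsto D_z^2\Phi_Y(\sigma,\cdot)$, from $\{s\ne\sigma\}$ to $L_1(\bR^d)$, are
equicontinuous as $\bA$ ranges over all coefficients satisfying \eqref{ell}.
\end{lemma}

\begin{proof}
By time reversal, assume $s<\sigma$. Then
\[
\Sigma_Y(\sigma)=\int_{\{\tau<\sigma\}}\bA(Z)\,k(Z-Y)\,dZ,\qquad
k(\tau,z)=\abs{B_{\sqrt\tau}}^{-1}\mathbf 1_{\{\abs z^2<\tau\}}.
\]
Since $k$ is integrable on strips and translation is continuous in $L_1$, the
maps $Y\mapsto\Sigma_Y(\sigma)$ are equicontinuous. A Gaussian and its Hessian
depend continuously, in $L_1$, on the center and on the positive definite
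matrix $\Sigma$, and locally in $Y$ these stay in a fixed compact set.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

Fix $T>0$. In this section $C=C(d,\lambda,\Lambda,\eta,T)$.

\subsection{A priori estimates}\label{sec3.1}

Suppose for now that $\bA$ is smooth, with all derivatives bounded. We use the
following classical facts \cite[Chapters~1 and~3]{Friedman}. For $t>s$, the
fundamental solution $\Gamma(X,Y)$ is continuous, is smooth in $X$, and solves
$P\Gamma(\cdot,Y)=0$. If $u$ is smooth with bounded derivatives on
$[\sigma,t]\times\bR^d$, then
\begin{equation}\label{duh}
u(X)=\int_{\bR^d}\Gamma(X,\sigma,z)u(\sigma,z)\,dz
+\int_\sigma^t\!\int_{\bR^d}\Gamma(X,Z)\,Pu(Z)\,dZ.
\end{equation}
Moreover, for each $j\ge0$,
\begin{equation}\label{qual}
\sup_{0<t-s\le T}\frac{(t-s)^{j/2}\abs{D_x^j\Gamma(X,Y)}}{g(X-Y)}<\infty.
\end{equation}
Indeed, Levi's construction gives \eqref{qual} for $j=0$ with any exponent
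below $1/(4\Lambda)$ in place of $\kappa$, and interior estimates on cylinders
of radius $\frac12\sqrt{t-s}$ give the cases $j\ge1$. These bounds depend on the
smoothness of $\bA$, and we use only their finiteness.

\begin{proposition}\label{prop}
For $0<t-s\le T$ and $s<\sigma<t$,
\begin{align}
\abs{\Gamma(X,Y)}+(t-s)\abs{D_x^2\Gamma(X,Y)}&\le Cg(X-Y),\label{e0}\\
\abs{\Gamma(X,Y)-\Phi_Y(X)}&\le C\eta(t-s)\,g(X-Y),\label{e1}\\
\Abs{\Gamma(X,Y)-\int\Gamma(X,\sigma,z)\Phi_Y(\sigma,z)\,dz}
&\le C\eta(\sigma-s)\,g(X-Y),\label{e2}\\
\Abs{D_x^2\Gamma(X,Y)-\int D_z^2\Phi_X(\sigma,z)\Gamma(\sigma,z,Y)\,dz}
&\le \frac{C\eta(t-\sigma)}{\sigma-s}\,g(X-Y).\label{e3}
\end{align}
\end{proposition}

\begin{proof}
Fix $h>0$ with $\eta(h)\le\frac14$.

\emph{Freezing at $Y$.} For $\tau>s$ we have $P\Phi_Y=-K_Y$, where
$K_Y=(\bA-\bA_Y):D^2\Phi_Y$. So \eqref{duh} gives
\begin{equation}\label{F0}
\int_{\bR^d}\Gamma(X,\sigma,z)\Phi_Y(\sigma,z)\,dz
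=\Phi_Y(X)+\int_\sigma^t\!\int_{\bR^d}\Gamma(X,Z)K_Y(Z)\,dZ.
\end{equation}
By \eqref{qual} and Lemma~\ref{lem2} we may let $\sigma\downarrow s$, and we
obtain
\begin{equation}\label{F1}
\Gamma(X,Y)=\Phi_Y(X)+\int_s^t\!\int_{\bR^d}\Gamma(X,Z)K_Y(Z)\,dZ.
\end{equation}
Let $M$ be the supremum of $\abs{\Gamma(X,Y)}/g(X-Y)$ over $0<t-s\le h$. It is
finite by \eqref{qual}. By \eqref{F1}, \eqref{phi}, and Lemma~\ref{lem2},
\[
M\le C+\tfrac14M,
\]
so $M\le C$. The semigroup property, which is \eqref{duh} for
$u=\Gamma(\cdot,Y)$, and \eqref{G1} extend the bound
$\abs{\Gamma(X,Y)}\le Cg(X-Y)$ to $0<t-s\le T$. Now Lemma~\ref{lem2} gives
\eqref{e1} from \eqref{F1}, and \eqref{e2} from the difference of \eqref{F1}
and \eqref{F0}.

\emph{Freezing at $X$.} For $\tau>s$, the function $u=\Gamma(\cdot,Y)$
satisfies
\[
(\partial_\tau-\bA_X:D^2)D_{kl}u=D_{kl}\bigl((\bA-\bA_X):D^2u\bigr).
\]
Apply Duhamel's formula for the operator on the left, whose kernel from $Z$ to
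$X$ is $\Phi_X(Z)$, and integrate by parts twice in $z$. This gives
\begin{multline}\label{F2}
D^2u(X)=\int_{\bR^d}D_z^2\Phi_X(\sigma,z)\,u(\sigma,z)\,dz\\
+\int_\sigma^t\!\int_{\bR^d}D_z^2\Phi_X(Z)\,
\bigl((\bA-\bA_X):D^2u\bigr)(Z)\,dZ.
\end{multline}
Let $N$ be the supremum in \eqref{qual} for $j=2$, and choose $\sigma$ with
$t-\sigma=\min(h,\frac{t-s}2)$. By \eqref{phi}, \eqref{G1}, and the bound for
$\Gamma$, the first term in \eqref{F2} is at most $C(t-s)^{-1}g(X-Y)$ in norm.
In the second term, $\abs{D^2u(Z)}\le2N(t-s)^{-1}g(Z-Y)$. Lemma~\ref{lem2}, with
$X$ and $Y$ interchanged, therefore yields
\[
N\le C+2\eta(h)N\le C+\tfrac12N.
\]
This completes the proof of \eqref{e0}. For general $\sigma$, inserting
\eqref{e0} in the last term of \eqref{F2} and using Lemma~\ref{lem2} gives
\eqref{e3}.
\end{proof}

Estimate \eqref{gauss} follows from \eqref{e0}. For $\partial_t\Gamma$ use the
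equation. For $D_x\Gamma$ use the interpolation inequality
\begin{equation}\label{interp}
\abs{Df(x)}\le C\Bigl(\rho^{-1}\sup_{B_\rho(x)}\abs f
+\rho\sup_{B_\rho(x)}\abs{D^2f}\Bigr)
\end{equation}
with $\rho=\sqrt{t-s}$, noting that $g(t-s,x'-y)\le e^\kappa g_{\kappa/2}(X-Y)$
for $x'\in B_\rho(x)$.

\subsection{Construction of the fundamental solutions}

Now let $\bA$ be as in Theorem~\ref{thm1}. Let $\bA_n$ be standard
mollifications of $\bA$ in $(t,x)$, with operators $P_n$ and fundamental
solutions $\Gamma_n$. Then $\bA_n\to\bA$ a.e. Being an average of translates of
$\bA$, each $\bA_n$ satisfies \eqref{ell} and has mean oscillation at most
$\omega$. Hence \eqref{gauss} and Proposition~\ref{prop} hold for all
$\Gamma_n$ with the same $C$ and $\eta$.

The $\Gamma_n$ are equicontinuous on $\{t>s\}$. In the variable $X$ they are
locally uniformly Lipschitz, by \eqref{gauss}. For the variable $Y$, fix
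$(X_0,Y_0)$ with $t_0>s_0$ and take $\sigma>s_0$ close to $s_0$. For $(X,Y)$
near $(X_0,Y_0)$, the right side of \eqref{e2} is then as small as we wish. The
integral on the left is equicontinuous in $Y$ by Lemma~\ref{lem3}, because
$\abs{\Gamma_n(X,\sigma,\cdot)}\le C(t-\sigma)^{-d/2}$. In the same way,
\eqref{e3} with $\sigma<t_0$ close to $t_0$ shows that, for each $Y$, the
functions $D_x^2\Gamma_n(\cdot,Y)$ are equicontinuous on $\{t>s\}$.

By the Arzel\`a--Ascoli theorem, a subsequence of $\Gamma_n$ converges locally
uniformly on $\{t>s\}$ to a continuous function $\Gamma$. For each $Y$, the
Hessians $D_x^2\Gamma_n(\cdot,Y)$ are precompact and their only possible limit
is $D_x^2\Gamma(\cdot,Y)$. So they converge locally uniformly along this
subsequence, and by \eqref{interp} so do the gradients. Passing to the limit in
$\partial_t\Gamma_n=\bA_n:D_x^2\Gamma_n$, we get
\[
\partial_t\Gamma=\bA:D_x^2\Gamma
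\]
and \eqref{gauss}. Set $\Gamma=0$ for $t\le s$. By \eqref{gauss}, $\Gamma$ and
these derivatives tend to zero as $(X,Y)$ approaches a point with $t=s$ and
$x\ne y$. This proves (a), (b), and (c), and \eqref{point} follows from
$g_{\kappa/2}(X)\le C\abs X^{-d}$.

It remains to check Definition~\ref{def}. The $W^{1,2}_p$ condition follows from
\eqref{gauss}. Integrating \eqref{e1} in $x$ and letting $n\to\infty$, we get
\begin{equation}\label{mass}
\Abs{\int_{\bR^d}\Gamma(t,x,Y)\,dx-1}\le C\eta(t-s).
\end{equation}
Together with \eqref{gauss}, this gives the initial condition in (i). Next,
$\Gamma(X,\cdot)$ belongs to $L_q$ of every strip for $1\le q<\frac{d+2}d$, by
\eqref{gauss}. For $\varphi\in C_c^\infty(\bR^{d+1})$, formula \eqref{duh} reads
$\varphi(X)=\int\Gamma_n(X,Z)P_n\varphi(Z)\,dZ$. Dominated convergence gives
\eqref{adj} for $v=\Gamma(X,\cdot)$. Thus $\Gamma^*(Y,X):=\Gamma(X,Y)$ is a
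fundamental solution for $P^*$.

\subsection{Uniqueness}

Let $s<t$, and let $u$ and $v$ be any functions as in Definition~\ref{def}, with
poles $Y$ and $X$. The exponent $p=q/(q-1)$ exceeds $\frac{d+2}2$. By density
and the Sobolev embedding, \eqref{adj} therefore holds for all
$\varphi\in W^{1,2}_p(\bR^{d+1})$ that vanish outside a strip.

Take a smooth $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on
$[2,\infty)$. For $0<2\varepsilon<t-s$, apply \eqref{adj} to
$\chi(\frac{\tau-s}\varepsilon)u(Z)$, cut off at times $\tau>t+1$, where $v=0$.
We obtain
\begin{equation}\label{green}
u(X)=\int_{\bR^{d+1}}v(Z)\,
\frac1\varepsilon\chi'\Bigl(\frac{\tau-s}\varepsilon\Bigr)\,u(Z)\,dZ.
\end{equation}
First take $v=\Gamma(X,\cdot)$, which is bounded and continuous in a strip about
$\tau=s$. As $\varepsilon\to0$, the initial condition for $u$ gives
$u(X)=\Gamma(X,Y)$.

Next take $u=\Gamma(\cdot,Y)$. The factor multiplying $v$ in \eqref{green} is
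supported in $s<\tau<s+2\varepsilon$, is bounded by
$C\varepsilon^{-1-d/2}e^{-\kappa\abs{z-y}^2/(4\varepsilon)}$, and has integral
tending to $1$ by \eqref{mass}. Hence $v(Y)=\Gamma(X,Y)$ whenever $Y$ is a
Lebesgue point of $v$ for parabolic cylinders, and so for a.e.\ $Y$.
Theorem~\ref{thm1} is proved.\qed

\begin{remark}
The extended form of \eqref{adj} is the representation formula
$w(X)=\int_{t_0}^t\int_{\bR^d}\Gamma(X,Z)Pw(Z)\,dZ$ for
$w\in W^{1,2}_p((t_0,t_1)\times\bR^d)$ with $w(t_0,\cdot)=0$ and
$p>\frac{d+2}2$. The kernel $\Gamma^*$ of \cite[Section~3.1]{DKL22} satisfies
Definition~\ref{def}(ii), so it coincides with ours.
\end{remark}

\begin{remark}
Like that of \cite{DKL22}, the argument carries over to systems, and we
indicate the changes. Let the $a^{ij}$ be bounded matrices satisfying the
Legendre--Hadamard condition, which averaging preserves. Let $\Phi_Y(Z)$ be the
fundamental matrix of $\partial_\tau-\bA_Y:D^2$ from the earlier of the points
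$Y,Z$ to the later one. The Fourier transform gives \eqref{phi}, with the
identity matrix in place of $1$ and a smaller $\kappa$. It also shows that
$\Phi_Y$ depends continuously on $\bA_Y\in L_1(d\tau)$, which gives
Lemma~\ref{lem3}. For the classical facts see \cite[Chapter~9]{Friedman} and
\cite{Eidelman}. The products in \eqref{F0}--\eqref{F2} and \eqref{green} are
already in the correct order, and the symmetry relation acquires a transpose.
\end{remark}

\section{Proof of Theorem~\ref{thm2}}\label{sec4}

Let $p=d+2$ and $S=(0,1)\times\bR^d$. We use Krylov's estimate (\cite{Kr07};
see also \cite[Chapter~6]{Kr08}). If $\bA\in\mathsf{VMO_x}$, there are
$\mu_0,N_0\ge1$, depending only on $d,\lambda,\Lambda$, and a majorant of
$\omega$ that tends to zero at $0$, such that
\begin{equation}\label{kry}
\mu\norm v_p+\sqrt\mu\,\norm{Dv}_p+\norm{D^2v}_p+\norm{\partial_tv}_p
\le N_0\norm{Pv+\mu v}_p
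\end{equation}
for all $\mu\ge\mu_0$ and $v\in W^{1,2}_p(S)$ with $v(0,\cdot)=0$. The norms
are taken over $S$. We also use the standard interior version, which bounds the
$W^{1,2}_p$ norm of a solution of $Pu=0$ on a cylinder by its $L_p$ norm on a
larger one.

By translation and parabolic scaling by the factor $\sqrt{t-s}\le\sqrt T$, we
may assume $Y=0$ and $t=1$. The rescaled coefficients have mean oscillation at
most $\sup_{r'\le\sqrt T r}\omega(r')$ at scale $r$. The rescaled function
$u=\Gamma(\cdot,0)$ satisfies $\abs{u(Z)}\le C_0\abs Z^{-d}$ for
$0<\abs Z<4\rho$, where $4\rho=\min(1,R_0/\sqrt T)$. Let $\zeta$ be smooth, with
$\zeta=0$ in $Q_\rho(0)$ and $\zeta=1$ outside $Q_{2\rho}(0)$. Then
$f=P(\zeta u)$ is supported in $\overline Q_{2\rho}(0)\setminus Q_\rho(0)$, and
$\norm f_p\le C$ by the interior estimate.

Write $x=\abs xe$ with $\abs e=1$, and let $R=\max(1,\abs x)$. For $\gamma\ge1$
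put
\[
\psi(z)=\gamma R\sin(e\cdot z/R).
\]
This function is bounded, and it satisfies $\abs{D\psi}\le\gamma$,
$\abs{D^2\psi}\le\gamma$, $\psi\le\gamma$ on $B_1$, and
$\psi(x)\ge\gamma\abs x/2$. The function $v=e^{\psi-\mu\tau}\zeta u$ belongs to
$W^{1,2}_p(S)$, vanishes at $\tau=0$, and solves
\[
Pv+\mu v=e^{\psi-\mu\tau}f-2\bA D\psi\cdot Dv
+(\bA D\psi\cdot D\psi-\bA:D^2\psi)v.
\]
Take $\mu=L\gamma^2$, where $L=L(d,\Lambda,\mu_0,N_0)$ is so large that the last
two terms are absorbed by the left side of \eqref{kry}. Then
$\norm v_{W^{1,2}_p(S)}\le Ce^\gamma$, and the Sobolev embedding gives
\[
\abs{u(1,x)}=e^{\mu-\psi(x)}\abs{v(1,x)}
\le C\exp\bigl\{(L+1)\gamma^2-\tfrac12\gamma\abs x\bigr\}.
\]
Choosing $\gamma=\max\bigl(1,\frac{\abs x}{4(L+1)}\bigr)$, we get
$\abs{u(1,x)}\le Ce^{-\beta\abs x^2}$ with $\beta=\frac1{16(L+1)}$. Scaling back
proves the Gaussian bound. The last assertion follows from
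$\beta r^2\ge r^{2-\delta}-C(\beta,\delta)$ for $r\ge0$.\qed

\end{document}
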